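\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist{nosep}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Claim}[theorem]{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Triangles in a graph without pentagons: a short spectral proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,K_3,C_5)$ be the largest number of triangles in an $n$-vertex graph with no cycle of length five. Cui, Gy\H{o}ri, Zhang and Zhu recently settled a problem of Bollob\'as and Gy\H{o}ri by showing that $\ex(n,K_3,C_5)=(1/(3\sqrt3)+o(1))n^{3/2}$. We give a short, self-contained proof of their theorem. The upper bound uses only the Perron eigenvector, the pigeonhole principle and the Cauchy--Schwarz inequality. It needs no counting or removal lemma, and it has an explicit error term.
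\end{abstract}

\section{Introduction}

The Tur\'an problem asks how many edges a graph can have if it avoids a given subgraph $F$. Counting copies of a graph $H$ in place of edges leads to the generalized Tur\'an number $\ex(n,H,F)$, studied systematically by Alon and Shikhelman \cite{AS}.

Two of its best known cases involve triangles and pentagons. The conjecture of Erd\H{o}s \cite{Erd84} that $\ex(n,C_5,K_3)\le(n/5)^5$ was confirmed in \cite{Grz,HHKNR}. Bollob\'as and Gy\H{o}ri \cite{BG} exchanged the roles of the two graphs. They found the order of magnitude of $\ex(n,K_3,C_5)$, and a construction, recalled in Section~\ref{sec:completion}, which gives
\begin{equation}\label{eq:lower}
 \ex(n,K_3,C_5)\ge\left(\frac1{3\sqrt3}-o(1)\right)n^{3/2}.
\end{equation}
Their upper bound was improved in \cite{AS,EGMS,EM}, and Lv, He and Lu \cite{LHL} brought its constant down to $1/(2\sqrt6)$. The gap was closed in November 2026.

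\begin{theorem}[Cui, Gy\H{o}ri, Zhang and Zhu \cite{CGZZ}]\label{thm:main}
$\ex(n,K_3,C_5)=\left(\frac1{3\sqrt3}+o(1)\right)n^{3/2}$.
\end{theorem}

We give a new proof of the upper bound, in the following quantitative form.

\begin{theorem}\label{thm:upper}
$\ex(n,K_3,C_5)\le\frac1{3\sqrt3}\,n^{3/2}+O\bigl(n^{3/2}(\log n)^{-1/10}\bigr)$.
\end{theorem}

\subsection{The method and earlier work}

The only earlier proof we know is the one in \cite{CGZZ}. It passes to a dense weighted graph by means of an iterated regularity partition and the counting and removal lemmas of Conlon, Fox, Sudakov and Zhao \cite{CFSZ}. It then reduces to the bipartite case, and settles that case by comparing coefficients over the sixteen orientations of a $4$-cycle.

None of these steps is needed here. To a graph with $t$ triangles we attach a symmetric matrix with largest eigenvalue $\lambda$. Its Perron vector defines two numbers $p,q$ with $p+q\le n$, and we prove
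\[
 2t\le\lambda\sqrt{pq}\qquad\text{and}\qquad\lambda\le\sqrt p+o(\sqrt n).
\]
The theorem follows because $p\sqrt q\le2(n/3)^{3/2}$. In the Bollob\'as--Gy\H{o}ri construction, $p\sim\lambda^2\sim2n/3$ and $q\sim n/3$.

Several ingredients come from earlier work. The facts in Lemma~\ref{lem:structure} are known, see \cite{BG,EGMS,EM}. From \cite{CGZZ} we take the orientation of a book from its spine to its pages, and the separation of a remainder $R$ from the count of $2$-walks. That second neighborhoods are large and span few edges was exploited in \cite{AKSV,CFSZ}. Inequality \eqref{eq:hoffman} is the argument behind Hoffman's ratio bound, see \cite{Hae}. Grouping vertices by their coordinates along a few eigenvectors, as in Claim~\ref{cl:partition}, is a rudimentary form of the spectral approach to regularity \cite{FK,Sze}. We prove all of these in the form in which we use them.

Section~\ref{sec:preliminaries} collects the local facts and bounds the maximum degree. Section~\ref{sec:weighted} defines the matrix, and Section~\ref{sec:spectral} contains the main estimate. Both theorems are deduced in Section~\ref{sec:completion}.

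\section{Preliminaries and a reduction}\label{sec:preliminaries}

We write $t(G)$ for the number of triangles in $G$ and $d(u)$ for the degree of $u$. Two vertices are \emph{far} if they are distinct and nonadjacent. All implied constants are absolute, and $n$ is sufficiently large.

\begin{lemma}\label{lem:structure}
Let $G$ be a $C_5$-free graph, each of whose edges lies in a triangle.
\begin{enumerate}
\item A vertex $u$ lies in at most $d(u)$ triangles. Hence at most $3d(u)$ walks of length two from $u$ end at a vertex that is not far from $u$.
\item Two far vertices $u,w$ have at most two common neighbors. If they have two, $y$ and $y'$, then none of $uy,uy',wy,wy'$ lies in a $K_4$.
\item An edge of a $K_4$ lies in no triangle outside this $K_4$.
\item A triangle not contained in a $K_4$ has at most one edge that lies in another triangle.
\item Let $w$ be far from both ends of an edge $aa'$. If $ayw$ and $a'y'w$ are paths, then $y=y'$.
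\end{enumerate}
\end{lemma}

\begin{proof}
(a) The neighborhood of $u$ contains no path with three edges. Its components are therefore stars and triangles, and it spans at most $d(u)$ edges. Each of these edges gives two walks from $u$ to a neighbor, and $d(u)$ further walks return to $u$.

(b) Let $y\ne y'$ be common neighbors and let $uyc$ be a triangle. Then $c\ne w$, so $c=y'$, as otherwise $ucywy'$ is a $C_5$. Thus $y$ determines $y'$, and $uy$ lies in only one triangle. The other three edges are symmetric to $uy$.

(c) If $a,b,c,d$ span a $K_4$ and a fifth vertex $y$ is adjacent to $a$ and $b$, then $yacdb$ is a $C_5$.

(d) Suppose that $abc$, $abx$ and $acy$ are distinct triangles. If $x=y$, then $a,b,c,x$ span a $K_4$. Otherwise $bxayc$ is a $C_5$.

(e) If $y\ne y'$, then $aywy'a'$ is a $C_5$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $G_0$ be an $n$-vertex $C_5$-free graph with $t(G_0)>6n$. There is a connected $C_5$-free graph $G$ on at most $n$ vertices such that every edge lies in a triangle, all degrees are at most $4\sqrt n$, and $t(G)\ge t(G_0)-6n$.
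\end{lemma}

\begin{proof}
We may assume that every edge of $G_0$ lies in a triangle. Let $S$ be the set of vertices of degree greater than $2\sqrt n$, and let $D=\sum_{u\in S}d(u)$. We count the $2$-walks with both ends in $S$, as in \cite{KST}. By Cauchy--Schwarz and Lemma~\ref{lem:structure}(a),(b),
\[
 \frac{D^2}n\le\sum_y|N(y)\cap S|^2\le2|S|^2+3D\le\frac{D^2}{2n}+3D.
\]
So $D\le6n$, and at most $6n$ triangles meet $S$. Delete $S$, and then all edges and vertices that lie in no triangle. Arrange the remaining components in a sequence and identify a vertex of each with a vertex of the next, using no vertex twice. This creates no new cycle and at most doubles the maximum degree.
\end{proof}

\section{A weighted graph for books and $K_4$'s}\label{sec:weighted}

In this section and the next, $G$ is a graph as in Lemma~\ref{lem:reduction}, with vertex set $V$ and with $t=t(G)\ge n^{3/2}/(3\sqrt3)$. For $x\in\mathbb R^V$ and $S\subseteq V$, let $x(S)=\sum_{u\in S}x(u)$. The norm $\|x\|$ is Euclidean, and inequalities between vectors are entrywise. We write $e_u$, $\one_S$ and $\one$ for the indicator vectors of $\{u\}$, $S$ and $V$.

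Call a triangle \emph{ordinary} if it is not contained in a $K_4$. By Lemma~\ref{lem:structure}(d), in each ordinary triangle we can choose an edge, its \emph{spine}, so that the other two edges, its \emph{sides}, lie in no other triangle. The vertex opposite the spine is the \emph{page}. By Lemma~\ref{lem:structure}(c), the $K_4$'s are edge-disjoint from each other and from the ordinary triangles. Define two $V\times V$ matrices by
\[
\begin{aligned}
 A_1(a,z)=A_1(a',z)&=1&&\text{for each ordinary triangle with spine $aa'$ and page $z$},\\
 A_2(u,w)=A_2(w,u)&=\tfrac23&&\text{for each edge $uw$ of a $K_4$},
\end{aligned}
\]
with all other entries zero. Put $A=A_1+A_2$ and $B=A+A^{\mathsf T}$. An ordinary triangle contributes $2$ to the sum of the entries of $A$, and a $K_4$ contributes $8$. Hence
\begin{equation}\label{eq:total}
 \sum_{u,z}A(u,z)=2t.
\end{equation}
The matrix $B$ gives weight $1$ to the sides, $4/3$ to the edges of $K_4$'s and $0$ to the spines. Write $B^2=M+R$, where $M$ keeps the entries of $B^2$ at far pairs and $R$ keeps the others. Both matrices are symmetric and nonnegative.

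\begin{lemma}\label{lem:walks}
The following statements hold.
\begin{enumerate}
\item The entries of $M$ are at most $2$, and the row sums of $R$ are $O(\sqrt n)$.
\item $B^4(u,u)=O(n)$ and $B^5(u,u)=O(n)$ for every vertex $u$.
\item $\ip{\one_\sigma}{M\one_\tau}\le4$ for any two spines $\sigma,\tau$, not necessarily distinct.
\item If $Q$ is the vertex set of a $K_4$ and $w$ has no neighbor in $Q$, then $\sum_{u\in Q}M(u,w)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:structure}(b), a nonzero entry of $M$ comes from one path of weight at most $16/9$, or from two paths of weight at most $1$. The bound on $R$ follows from Lemma~\ref{lem:structure}(a).

(b) By (a), $B^4(u,u)=\sum_w\bigl(M(u,w)^2+R(u,w)^2\bigr)=O(n)$. A closed $5$-walk in $G$ repeats a vertex, so it consists of a triangle and an edge that meets it and is traversed back and forth. Every vertex lies in $O(\sqrt n)$ edges and $O(\sqrt n)$ triangles. Hence $O(n)$ such walks start at $u$, and each has weight $O(1)$.

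(c) Let $\sigma=aa'$ and $\tau=bb'$, and consider the $2\times2$ submatrix of $M$ on $\sigma\times\tau$. If no two nonzero entries share a row or a column, we are done by (a). So by symmetry we may assume that $M(a,b),M(a',b)>0$. By Lemma~\ref{lem:structure}(e), all $2$-paths from $\sigma$ to $b$ have the same middle vertex $y$. If $u\in\sigma$ and $M(u,b')>0$, then $u$ is far from both $b$ and $b'$, and the same lemma shows that every $2$-path from $u$ to $b'$ also passes through $y$. Therefore
\[
 \ip{\one_\sigma}{M\one_\tau}\le\bigl(B(a,y)+B(a',y)\bigr)\bigl(B(y,b)+B(y,b')\bigr).
\]
Each factor is at most $2$. Indeed, if both of its terms are nonzero, then they are weights of edges of a triangle containing a spine, and such a triangle is ordinary.

(d) Suppose that two vertices of $Q$ are joined to $w$ by $2$-paths. These paths have the same middle vertex $y$ by Lemma~\ref{lem:structure}(e), and $y\notin Q$. This contradicts Lemma~\ref{lem:structure}(c). So at most one term of the sum is nonzero, and (a) applies.
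\end{proof}

Since $G$ is connected and the ends of a spine are joined by two sides, $B$ is irreducible. By the Perron--Frobenius theorem, its largest eigenvalue $\lambda$ has a unit eigenvector $v$ with positive entries, and all its eigenvalues lie in $[-\lambda,\lambda]$. As $\lambda$ lies between the average and the maximum row sum of $B$, we have
\begin{equation}\label{eq:perron}
 \frac4{3\sqrt3}\sqrt n\le\frac{4t}n\le\lambda\le\frac{16}3\sqrt n,\qquad
 \ip v{Av}=\frac\lambda2,\qquad v(V)\le\sqrt n.
\end{equation}
The matrix $B+\lambda I$ is positive semidefinite and has eigenvalue $2\lambda$ at $v$. Hence
\begin{equation}\label{eq:hoffman}
 2\lambda\ip yv^2\le\lambda\|y\|^2+\ip y{By}\qquad(y\in\mathbb R^V).
\end{equation}

\section{The spectral estimate}\label{sec:spectral}

Put $\eps=(\log n)^{-1/5}$.

\begin{proposition}\label{prop:key}
$\sqrt2\,\lambda\ip v{Av}\le\ip\one{Av}+O(\sqrt\eps\,n)$.
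\end{proposition}

\begin{proof}
We treat $A_1$ and $A_2$ separately. For $z\in V$, let $y_z=BA_1e_z$. Since $0\le y_z\le B^2e_z$, Lemma~\ref{lem:walks}(b) gives
\begin{equation}\label{eq:yz}
 \|y_z\|^2\le B^4(z,z)=O(n),\qquad\ip{y_z}{By_z}\le B^5(z,z)=O(n).
\end{equation}
The second bound is much smaller than the trivial one, which is $O(n^{3/2})$. We first show that a saving persists when we pair $y_z$ with a similar vector $y_{z'}$.

\begin{Claim}\label{cl:partition}
The set $V$ can be partitioned into $n^{o(1)}$ classes so that $\ip{y_z}{By_{z'}}=O(\eps n^{3/2})$ whenever $z$ and $z'$ are in the same class.
\end{Claim}

\begin{proof}
By Lemma~\ref{lem:walks}(b), $\operatorname{tr}B^4=O(n^2)$. So in an orthonormal eigenbasis of $B$, only $r=O(\eps^{-4})$ vectors have an eigenvalue of absolute value greater than $\eps\sqrt n$. The coordinates of $y_z$ along these $r$ vectors are $O(\sqrt n)$ in absolute value. Round them down to multiples of $\eps\sqrt{n/r}$, and put two vertices in the same class if all their rounded coordinates agree. The number of classes is at most $(O(\sqrt r/\eps))^r=\exp\bigl(O(\eps^{-4}\log(1/\eps))\bigr)=n^{o(1)}$.

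If $z,z'$ are in the same class, then the component of $y_{z'}-y_z$ in the span of these $r$ vectors has norm at most $\eps\sqrt n$. On the orthogonal complement, $B$ has norm at most $\eps\sqrt n$. Thus
\[
 \|B(y_{z'}-y_z)\|\le\lambda\eps\sqrt n+\eps\sqrt n\,\|y_{z'}-y_z\|=O(\eps n).
\]
By \eqref{eq:yz}, $\ip{y_z}{By_{z'}}=\ip{y_z}{By_z}+\ip{y_z}{B(y_{z'}-y_z)}=O(\eps n^{3/2})$.
\end{proof}

\begin{Claim}\label{cl:books}
$\sqrt2\,\lambda\ip v{A_1v}\le\ip\one{A_1v}+O(\sqrt\eps\,n)$.
\end{Claim}

\begin{proof}
Fix a class $P$, and let
\[
 x=\sum_{z\in P}v(z)A_1e_z,\qquad y=Bx=\sum_{z\in P}v(z)y_z.
\]
Then $\ip yv=\lambda\ip xv$, and $\ip y{By}=O(\eps n^{3/2}v(P)^2)$ by Claim~\ref{cl:partition}.

The vector $A_1e_z$ is the sum of $\one_\sigma$ over the spines $\sigma$ of the ordinary triangles with page $z$. So $x=\sum_\sigma c_\sigma\one_\sigma$ with all $c_\sigma\ge0$, and Lemma~\ref{lem:walks}(c) gives $\ip x{Mx}\le4(\sum_\sigma c_\sigma)^2=\ip\one x^2$. Also $0\le x\le Bv=\lambda v$, so $\|x\|\le\lambda$, and $R$ has norm $O(\sqrt n)$ by Lemma~\ref{lem:walks}(a). Consequently,
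\[
 \|y\|^2=\ip x{Mx}+\ip x{Rx}\le\ip\one x^2+O(n^{3/2}).
\]
Substitute these estimates in \eqref{eq:hoffman}, divide by $\lambda$ and take square roots. We obtain
\[
 \sqrt2\,\lambda\ip xv\le\ip\one x+O\bigl(n^{3/4}+\sqrt{\eps n}\;v(P)\bigr).
\]
Now sum over the $n^{o(1)}$ classes. The vectors $x$ add up to $A_1v$, and the numbers $v(P)$ add up to $v(V)\le\sqrt n$. The claim follows.
\end{proof}

\begin{Claim}\label{cl:cliques}
$\sqrt2\,\lambda\ip v{A_2v}\le\ip\one{A_2v}$.
\end{Claim}

\begin{proof}
For every vertex $u$ we have $\lambda^4v(u)^2\le B^4(u,u)=O(n)$, so $v(u)=O(n^{-1/2})$. Let $Q$ be the vertex set of a $K_4$. Only $O(\sqrt n)$ vertices have a neighbor in $Q$, so Lemma~\ref{lem:walks}(a),(d) gives
\[
 \lambda^2v(Q)=\sum_w\sum_{u\in Q}\bigl(M(u,w)+R(u,w)\bigr)v(w)\le2v(V)+O(1).
\]
By \eqref{eq:perron}, $\lambda v(Q)\le\frac32\sqrt3+o(1)<2\sqrt2$. The contribution of $Q$ to $\ip\one{A_2v}$ is $2v(Q)$. Its contribution to $\sqrt2\,\lambda\ip v{A_2v}$ is
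\[
 \sqrt2\,\lambda\cdot\frac23\Bigl(v(Q)^2-\sum_{u\in Q}v(u)^2\Bigr)
 \le\frac{\lambda v(Q)^2}{\sqrt2}\le2v(Q).
\]
Summing over $Q$ proves the claim.
\end{proof}

The proposition is the sum of Claims~\ref{cl:books} and~\ref{cl:cliques}.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G_0$ be an $n$-vertex $C_5$-free graph. We may assume that $t(G_0)\ge n^{3/2}/(3\sqrt3)+6n$. Take $G$ from Lemma~\ref{lem:reduction}, keep the notation of Sections~\ref{sec:weighted} and~\ref{sec:spectral}, and define
\[
 p=\frac1\lambda\sum_{u,z}A(u,z)\frac{v(z)}{v(u)},\qquad
 q=\frac1\lambda\sum_{u,z}A(u,z)\frac{v(u)}{v(z)}.
\]
Then $p+q=\sum_u(Bv)(u)/(\lambda v(u))=|V|\le n$. By \eqref{eq:total}, \eqref{eq:perron} and two applications of Cauchy--Schwarz,
\[
 2t\le\lambda\sqrt{pq},\qquad
 \ip\one{Av}=\sum_{u,z}A(u,z)v(z)\le\sqrt{\ip v{Av}\cdot\lambda p}=\lambda\sqrt{p/2}.
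\]
Proposition~\ref{prop:key} now gives $\lambda^2\le\lambda\sqrt p+O(\sqrt\eps\,n)$, and so $\lambda\le\sqrt p+O(\sqrt{\eps n})$. Therefore
\[
 2t\le p\sqrt q+O(\sqrt\eps\,n^{3/2})\le2\Bigl(\frac n3\Bigr)^{3/2}+O(\sqrt\eps\,n^{3/2}),
\]
where the last step is the AM--GM inequality for $p/2$, $p/2$ and $q$. Since $t(G_0)\le t+6n$ and $\sqrt\eps=(\log n)^{-1/10}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to recall the construction of \cite{BG} for \eqref{eq:lower}. Let $s$ be the largest prime for which $N=s^2+s+1\le n/3$. By the prime number theorem, $N\sim n/3$. In the point--line incidence graph of a projective plane of order $s$, replace each point by two adjacent copies. The new graph has $3N\le n$ vertices and $(s+1)N\ge N^{3/2}$ triangles.

The edges between copies form a matching, and the other edges form a bipartite graph. So a $C_5$ would use exactly one matching edge $xx'$, and would have the form $xx'\ell y\ell'$, where $\ell,\ell'$ are lines and $y$ is a copy of another point. Then two lines would share two points, which is impossible.
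\end{proof}

\section*{Declaration}
This paper, including its proofs, was produced by an AI system.

\end{document}
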